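\documentclass[12pt,notitlepage]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\Cat}{\mathit{Cat}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Del}{Del}
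\DeclareMathOperator{\ml}{ml}
\DeclareMathOperator{\poly}{poly}

\title{Waring Rank and the Limits of Algebraic\\ Approximate Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many $d$th powers of linear forms are needed to write a multilinear form in $n$ variables whose $\binom nd$ coefficients all lie in the range $1\pm\varepsilon$? Pratt (FOCS 2019) proved a lower bound of $2^{d-1}$ and asked whether $2^d\poly(n,\varepsilon^{-1})$ powers suffice. An explicit construction would give deterministic approximate counting algorithms with that running time for paths and many other structures. We show that the answer is no: $\Omega(2.5^d\varepsilon^{-2})$ powers are needed when $\varepsilon\le1/2$ and $n\ge d^2\varepsilon^{-2}$. The bound comes from an inequality between the variance of the coefficients of a multilinear form and the dimension of its space of partial derivatives. The same exponential lower bound holds for deterministic nonadaptive black-box algorithms, for randomized linear estimators over any commutative algebra, and for forms that are only nearly multilinear.

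We also show that when $n$ is large in terms of $d$, merely requiring the coefficients to be nonzero forces rank at least $(1+\sqrt2)^{d-1}$ in every characteristic other than two. In characteristic two, rank $2^d-1$ is known to suffice.
\end{abstract}

\section{Introduction}

Let $\cS^n_d$ be the space of degree-$d$ forms in $\cS^n\coloneqq\C[x_1,\ldots,x_n]$. The \emph{Waring rank} $\bR(g)$ of $g\in\cS^n_d$ is the least number of $d$th powers of linear forms that sum to $g$. Pratt \cite{Pra19} showed that many parameterized algorithms, among them color-coding \cite{AYZ95} and the group-algebra method \cite{Kou08,Wil09}, are upper bounds on Waring rank. The reason is that a decomposition of $g$ with $r$ terms is a formula for the number $g(\partial\mathbf x)f$ in terms of $r$ evaluations of $f\in\cS^n_d$. If $g$ is the elementary symmetric polynomial $e_{n,d}$, this number is
\[
\ml(f)\coloneqq\text{the sum of the coefficients of the multilinear monomials of $f$}.
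\]
For suitable $f$ with nonnegative coefficients, $\ml(f)$ counts paths, cycles, set packings or copies of a graph of bounded treewidth.

The rank of $e_{n,d}$ grows like $n^{\lfloor d/2\rfloor}$, so one looks for a cheaper substitute. Call $g=\sum_{|S|=d}g_S\prod_{i\in S}x_i$ \emph{totally multilinear} if $g_S\neq0$ for every $d$-element set $S\subseteq[n]$. As in \cite{Pra19}, let $A(n,d)$ be the least Waring rank of a totally multilinear form. Define $A^+(n,d)$ by requiring in addition that all $g_S$ be positive, and $A^\varepsilon(n,d)$ by requiring that they lie in $[1-\varepsilon,1+\varepsilon]$. These quantities bound the number of evaluations needed for randomized detection, deterministic detection and deterministic approximate counting, respectively. Pratt proved that
\[
2^{d-1}\le A(n,d)\le A^+(n,d)\le A^\varepsilon(n,d)\le O(4.075^d\varepsilon^{-2}\log n).
\]
The main problem left open there is whether the lower bound has the right base.

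\begin{question}[\cite{Pra19}]\label{q:main}
Can $A^\varepsilon(n,d)$ be bounded above by $2^d\poly(n,\varepsilon^{-1})$?
\end{question}

Recent algorithms make a positive answer look plausible. Paths on $d$ vertices can be detected deterministically in time $2^{d+o(d)}\poly(n)$ \cite{Ned25}, and they can be approximately counted in randomized time $2^d\poly(n,\varepsilon^{-1})$ \cite{Koa26,PSZX26}. We show that the answer to Question~\ref{q:main} is nevertheless negative, by an exponential margin. Throughout, implied constants are absolute and $(n)_d\coloneqq n(n-1)\cdots(n-d+1)$.

\begin{theorem}\label{t:main}
Let $n\ge d\ge2$ and $0\le\varepsilon<1$, and put $\rho\coloneqq(1-\varepsilon^2)(n)_d/n^d$. Then
\[
A^\varepsilon(n,d)\ge\Omega\left(2.5^d\cdot\frac{\rho}{1-\rho}\right).
\]
In particular, if $0<\varepsilon\le1/2$ and $n\ge d^2\varepsilon^{-2}$, then $A^\varepsilon(n,d)\ge\Omega(2.5^d\varepsilon^{-2})$.
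\end{theorem}

The theorem also applies to very coarse approximations. Taking $\varepsilon=(K-1)/(K+1)$ shows that, for $n\ge d^2$, a totally multilinear form with coefficients in $[1,K]$ has rank $\Omega(2.5^d/K)$. So rank $2^d\poly(n)$ is impossible even if one allows a multiplicative error of $1.24^d$.

Theorem~\ref{t:main} is a consequence of an inequality that holds for all multilinear forms. Let $\bD(g)$ be the dimension of the span of the partial derivatives of $g$ of all orders, including $g$ itself. For multilinear $g$ one has $\bD(g)\le2\bR(g)$.

\begin{theorem}\label{t:tradeoff}
Let $g\in\cS^n_d$ be multilinear, where $d\ge2$. Choose $i_1,\ldots,i_d\in[n]$ independently and uniformly, and let $G\coloneqq\partial_{i_1}\cdots\partial_{i_d}g$. Put $\mu\coloneqq\E G$ and $\sigma^2\coloneqq\E|G-\mu|^2$. Then
\[
\bD(g)\cdot\sigma^2\ge\Omega(2.5^d)\cdot|\mu|^2.
\]
\end{theorem}

One might hope to escape this bound by giving up exact multilinearity. A graph on $n$ vertices has at most $n^d$ walks on $d$ vertices, so for counting paths it is harmless if the other coefficients of $g$ have size $\varepsilon n^{-d}/d!$. The next theorem shows that, once $n$ is a large enough power of $d$, this freedom does not lower the base.

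\begin{theorem}\label{t:robust}
Let $d\ge2$ and $n\ge d^2$. Suppose that $g\in\cS^n_d$ satisfies $|\partial_{i_1}\cdots\partial_{i_d}g-1|\le1/2$ when $i_1,\ldots,i_d$ are distinct, and $|\partial_{i_1}\cdots\partial_{i_d}g|\le d^{-200d}$ otherwise. Then $\bD(g)\ge\Omega(2.5^d/d^{1/2})$ and $\bR(g)\ge\Omega(2.5^d/d^{3/2})$.
\end{theorem}

Our last main result makes no assumption on the sizes of the coefficients. For an algebraically closed field $\kk$, let $A_\kk(n,d)$ be the analogue of $A(n,d)$ over $\kk$, and let $\Cat_g(u,v)$ be the map sending a form $f$ of degree $u$ to the form $f(\partial\mathbf x)g$ of degree $v$; see Section~\ref{s:prelim}. It was shown in \cite{Pra19} that for all $n$, $A(n,d)<6.75^d$, and that $A_\kk(n,d)\le2^d-1$ in characteristic two. The latter bound underlies the algorithms of Koutis and Williams. We prove that it has no analogue in any other characteristic. Recall that the \emph{Delannoy numbers} are defined by $\Del(u,0)=\Del(0,v)=1$ and
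\[
\Del(u,v)=\Del(u,v-1)+\Del(u-1,v-1)+\Del(u-1,v)\qquad(u,v\ge1).
\]

\begin{theorem}\label{t:support}
Let $\mathrm{char}(\kk)\ne2$, let $d\ge1$, and let $n$ be sufficiently large in terms of $d$. Then every totally multilinear form $g$ of degree $d$ in $n$ variables over $\kk$ satisfies $\rank\Cat_g(u,v)\ge\Del(u,v)$ for all $u+v=d$. Consequently,
\[
A_\kk(n,d)\ge(1+\sqrt2)^{d-1}.
\]
\end{theorem}

The least possible rank of $\Cat_g(u,v)$ was asked for in \cite{Pra19}, and the least possible value of $\bD(g)$, for positive coefficients, in \cite{BP20}. The Hankel determinant gives totally multilinear forms whose catalecticants all have rank less than $2.6^d$ \cite{Pra19}. So as $n\to\infty$, the base of the exponent in both problems lies between $2.414$ and $2.6$. Our proof of Theorem~\ref{t:support} needs $n$ to be at least doubly exponential in $d$. It does not decide whether $A(n,d)$ or $A^+(n,d)$ is at most $2^d\poly(n)$.

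\subsection{The Approach and Its Relation to Earlier Work}

To our knowledge, no lower bound with base greater than $2$ was known for any of these quantities. The known bounds $\bR(g)\ge2^{d-1}$ and $\bD(g)\ge2^d$ come from restricting $g$ to a single monomial \cite{RS11,GKPT17,Pra19,BP20}.

There is a reason why $2$ is hard to pass. The catalecticants of $e_{n,d}$ are disjointness matrices. For $|I|+|J|=d$ and a uniformly random set $U\subseteq[n]$, the rank-one matrix with entries $2^d\,\mathbf 1[I\subseteq U]\,\mathbf 1[J\cap U=\emptyset]$ has the disjointness matrix as its mean. By the Chernoff bound, an average of $O(2^d\varepsilon^{-2}d\log n)$ samples has exactly the right zeros and all other entries in $1\pm\varepsilon$. A proof of Theorem~\ref{t:main} by partial derivatives must therefore use more than the approximate values of the entries. We use the fact that the $(I,J)$ entry of a catalecticant depends only on $I\cup J$, that is, that derivatives commute.

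The proof has two steps. The first is that differentiating a multilinear form by $\partial_i+\partial_j$ at least halves $\bD$, just as differentiating by $\partial_i$ does (Lemma~\ref{l:half}). The operator $\partial_i+\partial_j$ also averages pairs of coefficients. After about $4d/5$ random operators of this kind, the high-degree Fourier components of the coefficient function have become exponentially small. The second step turns this gain in accuracy into a further exponential factor in rank. For this we compare the trace of a matrix with its Frobenius norm. That comparison is standard. It is the basis of Alon's bound for perturbed identity matrices \cite{Alo03}, which was used in \cite{Pra19} for $d=2$, and it was applied to partial derivatives in \cite{GKPT17}. The Fourier calculation uses the Hoeffding--Efron--Stein decomposition \cite{ES81}.

The proof of Theorem~\ref{t:support} is geometric. If there are many variables, B\'ezout's theorem produces a curve $y(z)$ of linear differential operators with $y(z)^2g=0$. (Relations of this shape are familiar from the work of Feigin and Stoyanovsky \cite{FS93}.) Outside characteristic two, symmetry forces $y(z)y(z')g$ to vanish to even order on the diagonal. This produces the middle term of the Delannoy recurrence. Without that term one recovers Pascal's recurrence and the bound $2^d$.

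Our bounds are consistent with the $2^d\poly(n,\varepsilon^{-1})$-time algorithms of Koana \cite{Koa26} and of Panolan, Saurabh, Zehavi and Xue \cite{PSZX26}. Those algorithms substitute noncommuting elements for the variables and then square the result. Theorem~\ref{t:estimator} shows that no algorithm that is both commutative and linear can match them.

\subsection{Overview of the Paper}

Section~\ref{s:prelim} recalls apolar algebras and proves the halving lemma. We prove Theorems~\ref{t:main} and~\ref{t:tradeoff} in Section~\ref{s:eps}, Theorem~\ref{t:robust} in Section~\ref{s:robust}, and Theorem~\ref{t:support} in Section~\ref{s:support}. Section~\ref{s:apps} derives lower bounds for algorithms and rules out two constructions proposed in \cite{Pra19}. Section~\ref{s:open} lists open problems. The field is $\C$ unless $\kk$ is mentioned.

\section{Preliminaries and Methods}\label{s:prelim}

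\subsection{Apolar Algebras}

Let $W$ be a finite-dimensional vector space over an algebraically closed field $\kk$, and let $\Sym W$ be its symmetric algebra. A \emph{functional of degree $d$} is a linear map $\phi:\Sym W\to\kk$ that vanishes on $\Sym^uW$ for all $u\neq d$.

\begin{definition}
The \emph{apolar algebra} of $\phi$ is the graded algebra
\[
\cA_\phi\coloneqq\Sym W/\{f:\phi(ff')=0\text{ for all }f'\in\Sym W\}.
\]
\end{definition}

The dimension of $(\cA_\phi)_u$ is the rank of the pairing $(f,f')\mapsto\phi(ff')$ on $\Sym^uW\times\Sym^{d-u}W$. In particular, $\dim(\cA_\phi)_u=\dim(\cA_\phi)_{d-u}$. If $h$ is homogeneous of degree at most $d$, then $h\phi:f\mapsto\phi(hf)$ is a functional of degree $d-\deg h$. It is nonzero exactly when $h\ne0$ in $\cA_\phi$. An element $f$ is zero in $\cA_{h\phi}$ exactly when $hf$ is zero in $\cA_\phi$, so
\begin{equation}\label{e:shift}
\dim(\cA_{h\phi})_u=\dim\big(h\cdot(\cA_\phi)_u\big).
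\end{equation}

A form $g\in\cS^n_d$ defines a functional $\phi_g$ of degree $d$ on $\cS^n$ by $\phi_g(x_{i_1}\cdots x_{i_d})\coloneqq\partial_{i_1}\cdots\partial_{i_d}g$. Over $\C$ every functional of degree $d$ arises in this way. We write $\cA_g$ for its apolar algebra, so that
\[
\dim(\cA_g)_u=\rank\Cat_g(u,d-u),\qquad\dim\cA_g=\bD(g).
\]
If $g$ is multilinear, then $x_i^2=0$ in $\cA_g$ for all $i$.

The functional of $(p_1x_1+\cdots+p_nx_n)^d$ is $f\mapsto d!f(p)$. Hence $\bR(g)$ is the least $r$ such that $\phi_g$ agrees in degree $d$ with a linear combination of $r$ point evaluations. For a multilinear form over $\kk$, we define $\phi_g$ by the same formula and take this as the definition of $\bR(g)$. The displayed identities remain true, and we obtain the quantity $A_\kk(n,d)$ of \cite{Pra19}.

Both parts of the next lemma are known. The second is the argument of Ranestad and Schreyer \cite{RS11}.

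\begin{lemma}\label{l:rank}
Let $g$ be a form of degree $d\ge1$.
\begin{enumerate}[label=\alph*)]
\item Suppose that $\phi_g(f)=\tau(f(y_1,\ldots,y_n))$ for all $f$ of degree $d$, where $y_1,\ldots,y_n$ belong to a commutative algebra $\cB$ and $\tau$ is a linear functional on $\cB$. Then $\bD(g)\le(d+1)\dim\cB$. In particular, $\bD(g)\le(d+1)\bR(g)$.
\item If $g$ is multilinear, over any algebraically closed field, then $\bD(g)\le2\bR(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Each of the $d+1$ pairings factors through $\cB$. For the last claim take $\cB=\C^{\bR(g)}$.

b) Write $\phi_g$ as a combination of evaluations at $r=\bR(g)$ nonzero points. Let $T$ be the quotient of the polynomial ring by the ideal generated by the forms that vanish at these points. Then $\dim T_u\le r$ for all $u$. A generic quadric $q=\sum_ic_ix_i^2$ vanishes at none of the points, so multiplication by $q$ is injective on $T$. Since $\cA_g$ is a quotient of $T/qT$,
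\[
\bD(g)\le\sum_{u=0}^d(\dim T_u-\dim T_{u-2})=\dim T_d+\dim T_{d-1}\le2r.\qedhere
\]
\end{proof}

\subsection{Sums of Two Square-Zero Operators}

An operator of square zero has rank at most half the dimension of the space. A sum of two commuting such operators need not have square zero, but it obeys the same bound.

\begin{lemma}\label{l:half}
Let $Y$ and $Y'$ be commuting operators on a finite-dimensional complex vector space $V$, with $Y^2=Y'^2=0$. Then $\rank(Y+Y')\le\frac12\dim V$.
\end{lemma}

\begin{proof}
Let $r\coloneqq\rank(Y+Y')$. Some $r\times r$ minor of $Y+\lambda Y'$ is a nonzero polynomial in $\lambda$. So we can choose $\lambda$ such that both $Y+\lambda Y'$ and $Y-\lambda Y'$ have rank at least $r$. Their product is $Y^2-\lambda^2Y'^2=0$, and therefore $2r\le\dim V$.
\end{proof}

\begin{corollary}\label{c:half}
Let $g$ be multilinear, and let $s$ be a product of $j$ linear forms of the type $(x_p+x_{p'})/2$, where $p=p'$ is allowed. Then $\dim(s\cA_g)\le2^{-j}\bD(g)$.
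\end{corollary}

\begin{proof}
On any ideal of $\cA_g$, multiplication by $x_p$ and multiplication by $x_{p'}$ commute and have square zero. Apply Lemma~\ref{l:half} once for each factor of $s$.
\end{proof}

\section{Lower Bounds on Support Ranks}

\subsection{Lower Bounding $A^\varepsilon(n,d)$}\label{s:eps}

Fix a multilinear form $g\in\cS^n_d$ with $d\ge2$. Let $G$, $\mu$ and $\sigma$ be as in Theorem~\ref{t:tradeoff}, and regard $G$ as a symmetric function on $[n]^d$. Put
\[
a\coloneqq\lceil d/10\rceil,\qquad j\coloneqq d-2a\ge0.
\]
The base $2.5$ comes from the identity
\begin{equation}\label{e:base}
2^j\,4^{-a}\binom d{2a}=\Big(\frac52\Big)^d\binom d{2a}\Big(\frac15\Big)^{2a}\Big(\frac45\Big)^{d-2a}\ge\Omega\big(2.5^d/\sqrt d\big),
\end{equation}
where the estimate follows from Stirling's formula, since $|2a-d/5|\le2$.

We now define a random matrix. Let $N$ be a positive integer. Choose indices $p_b,p'_b$ for $b\in[j]$, and $q_{b,k},q'_{b,k}$ for $(b,k)\in[a]\times[N]$, all independently and uniformly from $[n]$. For $K\in[N]^a$ put
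\[
s\coloneqq\prod_{b=1}^j\frac{x_{p_b}+x_{p'_b}}2,\qquad
w_{b,k}\coloneqq\frac{x_{q_{b,k}}-x_{q'_{b,k}}}{\sqrt2},\qquad
w_K\coloneqq\prod_{b=1}^aw_{b,K_b}.
\]
Let $M$ be the $N^a\times N^a$ matrix with entries
\[
M_{K,L}\coloneqq\phi_g(s\,w_Kw_L).
\]

\begin{lemma}\label{l:matrix}
The matrix $M$ has the following properties.
\begin{enumerate}[label=\alph*)]
\item For every choice of the indices, $\rank M\le2^{-j}\bD(g)$.
\item $\E\tr M=(-1)^aN^a\mu$.
\item If $K_b\ne L_b$ for all $b$, then $\E|M_{K,L}|^2\le(2a)^{-1/2}\,4^a\binom d{2a}^{-1}\sigma^2$.
\item If $K_b=L_b$ for exactly $t$ values of $b$, then $\E|M_{K,L}|^2\le d^{2t}\,4^a\binom d{2a}^{-1}\E|G|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Row $K$ of $M$ is a linear function of the element $sw_K\in s\cA_g$, so (a) follows from Corollary~\ref{c:half}. In $\cA_g$ we have
\begin{equation}\label{e:square}
w_{b,k}^2=-x_{q_{b,k}}x_{q'_{b,k}}.
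\end{equation}
Thus $(-1)^aM_{K,K}$ is an average of $2^j$ values of $G$, each taken at $d$ independent uniform indices. This proves (b).

For (c) and (d), all $L^2$ spaces carry the uniform probability measure. Define operators $T,\Delta:L^2([n])\to L^2([n]^2)$ by
\[
(T\chi)(p,p')\coloneqq\frac{\chi(p)+\chi(p')}2,\qquad(\Delta\chi)(p,p')\coloneqq\frac{\chi(p)-\chi(p')}{\sqrt2}.
\]
Let $\chi_0=1,\chi_1,\ldots,\chi_{n-1}$ be an orthonormal basis of $L^2([n])$. Each of $T$ and $\Delta$ maps this basis to a family of pairwise orthogonal functions, and
\begin{equation}\label{e:norms}
\|T\chi_0\|^2=1,\quad\|\Delta\chi_0\|^2=0,\qquad\|T\chi_k\|^2=\tfrac12,\quad\|\Delta\chi_k\|^2=1\quad(k\ge1).
\end{equation}
Expand $G=\sum_\beta\widehat G(\beta)\,\chi_{\beta_1}\otimes\cdots\otimes\chi_{\beta_d}$. Let $V_i$ be the sum of $|\widehat G(\beta)|^2$ over those $\beta$ with exactly $i$ nonzero entries. Then $\sum_{i\ge1}V_i=\sigma^2$ and $\sum_{i\ge0}V_i=\E|G|^2$. Because $G$ is symmetric, the weight $V_i$ is divided equally among the $\binom di$ possible supports of $\beta$. So for $0\le m\le d$,
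\begin{equation}\label{e:eta}
\eta_m\coloneqq\big\|(T^{\otimes(d-m)}\otimes\Delta^{\otimes m})G\big\|^2
=\sum_{i=m}^d\binom{d-m}{i-m}2^{m-i}\frac{V_i}{\binom di}
=\frac{2^m}{\binom dm}\sum_{i=m}^d\binom im2^{-i}V_i.
\end{equation}
The last step uses $\binom dm\binom{d-m}{i-m}=\binom di\binom im$.

If $K_b\ne L_b$ for all $b$, then the $d$ linear factors of $sw_Kw_L$ involve $2d$ independent indices, so $\E|M_{K,L}|^2=\eta_{2a}$. For $i\ge2a$ we have $\binom i{2a}2^{-i}\le i^{-1/2}\le(2a)^{-1/2}$, and (c) follows from \eqref{e:eta}.

If $K$ and $L$ agree in $t$ positions, then \eqref{e:square} and \eqref{e:norms} give
\[
\E|M_{K,L}|^2=\big\|(T^{\otimes j}\otimes\mathrm{id}^{\otimes2t}\otimes\Delta^{\otimes(2a-2t)})G\big\|^2\le4^t\eta_{2a-2t}\le\frac{4^a\,\E|G|^2}{\binom d{2a-2t}}.
\]
Since $\binom d{2a}\le d^{2t}\binom d{2a-2t}$, this proves (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tradeoff}]
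The absolute value of the trace of a complex matrix is at most the sum of its singular values. By Cauchy--Schwarz, $|\tr M|^2\le\rank(M)\,\|M\|_F^2$. Parts (a) and (b) of Lemma~\ref{l:matrix} therefore give
\[
|\mu|^2\le N^{-2a}\,\E|\tr M|^2\le2^{-j}\bD(g)\cdot N^{-2a}\sum_{K,L}\E|M_{K,L}|^2.
\]
The pairs $(K,L)$ that agree in some position form a fraction at most $a/N$ of all pairs. By (d), their terms are bounded independently of $N$. Letting $N\to\infty$ and using (c), we obtain
\[
\bD(g)\,\sigma^2\ge\sqrt{2a}\cdot2^j\,4^{-a}\binom d{2a}|\mu|^2.
\]
Since $2a\ge d/5$, the theorem follows from \eqref{e:base}.
\end{proof}

For Theorem~\ref{t:main} it is enough that the coefficients be close to $1$ in mean square.

\begin{corollary}\label{c:meansquare}
Let $n\ge d\ge2$, and let $g\in\cS^n_d$ be multilinear with $\binom nd^{-1}\sum_S|g_S-1|^2\le\varepsilon^2<1$. Then $\bD(g)\ge\Omega(2.5^d\rho/(1-\rho))$, where $\rho=(1-\varepsilon^2)(n)_d/n^d$. If $0<\varepsilon\le1/2$ and $n\ge d^2\varepsilon^{-2}$, then $\bD(g)\ge\Omega(2.5^d\varepsilon^{-2})$.
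\end{corollary}

\begin{proof}
Let $m_1$ and $m_2$ be the averages of $g_S$ and of $|g_S|^2$. The hypothesis says that $m_2+(1-\varepsilon^2)\le2\,\mathrm{Re}\,m_1$. Hence $m_1\ne0$, and $|m_1|^2\ge(1-\varepsilon^2)m_2$ by the AM--GM inequality. Let $\pi\coloneqq(n)_d/n^d$ be the probability that $d$ random indices are distinct. Then $\mu=\pi m_1\neq0$ and $\E|G|^2=\pi m_2$. So $|\mu|^2\ge\rho\,\E|G|^2$, which rearranges to $\sigma^2\le|\mu|^2(1-\rho)/\rho$. Now apply Theorem~\ref{t:tradeoff}.

Under the final hypotheses, $\pi\ge1-\binom d2/n\ge1-\varepsilon^2/2$, so $1-\rho\le\frac32\varepsilon^2\le\frac38$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Combine Corollary~\ref{c:meansquare} with Lemma~\ref{l:rank}(b).
\end{proof}

\subsection{Nearly Multilinear Forms}\label{s:robust}

To allow small non-multilinear terms we need a quantitative form of the choice of $\lambda$ in Lemma~\ref{l:half}. We obtain it from the subharmonicity of the logarithm of a determinant.

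\begin{proof}[Proof of Theorem~\ref{t:robust}]
Let $g_0$ be the multilinear part of $g$. Define $G$, $\mu$ and $M$ as in Section~\ref{s:eps}, using the form $g_0$ and $N\coloneqq d^3$. Then $|G|\le3/2$. Also $|\mu|\ge1/4$, because $(n)_d/n^d\ge1/2$ and every coefficient of $g_0$ has real part at least $1/2$.

\emph{Step 1: $M$ has many large singular values.} The fraction of pairs $(K,L)$ that agree in exactly $t$ positions is at most $\binom atN^{-t}$. By Lemma~\ref{l:matrix}(d),
\[
N^{-2a}\,\E\|M\|_F^2\le\Big(1+\frac1d\Big)^a\cdot\frac94\cdot\frac{4^a}{\binom d{2a}}\le\frac{4^{a+1}}{\binom d{2a}}.
\]
Let $k$ be the maximum, over all choices of the indices, of the number of singular values of $M$ that are at least $1/8$. Then $|\tr M|\le\sqrt k\,\|M\|_F+N^a/8$ always holds. Taking expectations and using $|\E\tr M|\ge N^a/4$, we find that
\begin{equation}\label{e:k}
k\ge\frac1{256}\,4^{-a}\binom d{2a}>0.
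\end{equation}
Fix indices that attain $k$. Choose matrices $U$ and $V$, each with $k$ orthonormal columns, such that $|\det(U^*MV)|\ge8^{-k}$.

\emph{Step 2: the same holds after many changes of sign.} For $\lambda\in\C^j$, define $M(\lambda)$ in the same way as $M$, but with $s$ replaced by $\prod_b(x_{p_b}+\lambda_bx_{p'_b})/2$. Thus $M=M(\mathbf 1)$. Let $\mathbb T\coloneqq\{\lambda:|\lambda_b|=d\text{ for all }b\}$, with its uniform probability measure, and let $B\coloneqq d^{3d}$.

For $\lambda\in\mathbb T$, the coefficients of each linear form $(x_{p_b}\pm\lambda_bx_{p'_b})/2$ or $w_{b,i}$ have absolute values summing to at most $d$. For a product of $d$ such forms the corresponding sum is at most $d^d$. Moreover, $2^jN^a\le d^{3d/2}$. Hence $M(\lambda)$ has operator norm at most $\frac32d^{5d/2}\le B$. Let $\theta_1(\lambda),\ldots,\theta_k(\lambda)$ be the singular values of $U^*M(\lambda)V$, and put
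\[
\psi(\lambda)\coloneqq k\log B-\log|\det(U^*M(\lambda)V)|=\sum_{i=1}^k\log\frac B{\theta_i(\lambda)}.
\]
On $\mathbb T$ every term of this sum is nonnegative. Also $\psi(\mathbf 1)\le k\log(8B)\le2k\log B$.

The determinant is a nonzero polynomial in $\lambda$, so the logarithm of its absolute value is subharmonic in each variable. The Poisson kernel of the disc of radius $d$, evaluated at the point $1$, is at least $(d-1)/(d+1)$. Applying the Poisson inequality to one variable at a time, and using $j\le d-1$, gives
\[
\psi(\mathbf 1)\ge\Big(\frac{d-1}{d+1}\Big)^j\,\E_{\mathbb T}\,\psi\ge e^{-2}\,\E_{\mathbb T}\,\psi.
\]
So $\E_{\mathbb T}\,\psi\le16k\log B$. Call $\lambda\in\mathbb T$ \emph{good} if $\psi(\lambda)\le32k\log B$. By Markov's inequality, at least half of $\mathbb T$ is good. If $\lambda$ is good, then at least $k/2$ of the $\theta_i(\lambda)$ are at least $B^{-63}$, so $M(\lambda)$ has at least $k/2$ singular values that large. The measure on $\mathbb T$ is invariant under changing the signs of coordinates. We can therefore fix $\lambda\in\mathbb T$ such that at least half of the $2^j$ points $(\pm\lambda_1,\ldots,\pm\lambda_j)$ are good.

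\emph{Step 3: a block diagonal matrix.} For $I,J\subseteq[j]$ and $K,L\in[N]^a$, let
\[
f_{I,K}\coloneqq w_K\prod_{b\in I}\frac{x_{p_b}+\lambda_bx_{p'_b}}2,\qquad
f'_{J,L}\coloneqq w_L\prod_{b\notin J}\frac{x_{p_b}-\lambda_bx_{p'_b}}2.
\]
Let $H_0$ and $H$ be the matrices with entries $\phi_{g_0}(f_{I,K}f'_{J,L})$ and $\phi_g(f_{I,K}f'_{J,L})$, respectively. Both entries are zero unless $|I|=|J|$, by degree. If some $b$ lies in $I\setminus J$, then the product is divisible by $x_{p_b}^2-\lambda_b^2x_{p'_b}^2$, so the entry of $H_0$ is zero. Thus $H_0$ is block diagonal, and its blocks are the matrices $M(\pm\lambda_1,\ldots,\pm\lambda_j)$. By Step 2, at least $2^{j-2}k$ singular values of $H_0$ are at least $B^{-63}=d^{-189d}$.

The matrix $H-H_0$ has at most $d^{3d/2}$ rows and columns, and its entries have absolute value at most $d^d\cdot d^{-200d}$. Its operator norm is therefore less than $d^{-189d}$. It follows that
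\[
\bD(g)\ge\rank H\ge2^{j-2}k\ge\Omega\big(2.5^d/\sqrt d\big),
\]
by \eqref{e:k} and \eqref{e:base}. The bound on $\bR(g)$ follows from Lemma~\ref{l:rank}(a).
\end{proof}

\subsection{Lower Bounding $A_\kk(n,d)$ Outside Characteristic Two}\label{s:support}

In this subsection $\kk$ is algebraically closed and $\mathrm{char}(\kk)\ne2$. We use three standard facts.
\begin{enumerate}[label=(\roman*)]
\item Any two distinct points of an irreducible variety lie on an irreducible curve contained in it \cite[\S6]{Mum70}.
\item The common zero set of any family of quadrics in $\kk^m$ has at most $2^m$ irreducible components. This is a form of B\'ezout's inequality \cite[Proposition 2.3]{HS80}.
\item If $\cA$ is a graded quotient of a polynomial ring, then $\dim\cA_{i+1}\le(\dim\cA_i)^2$ for all $i\ge1$. This is a weak form of Macaulay's theorem \cite[Theorem 4.2.10]{BH93}.
\end{enumerate}

Let $Y$ be an irreducible closed subvariety of a finite-dimensional vector space $W$, and suppose that $Y$ spans $W$. Call a functional $\phi$ on $\Sym W$ \emph{adapted to $Y$} if $\phi\ne0$ and $y^2=0$ in $\cA_\phi$ for all $y\in Y$.

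\begin{lemma}\label{l:jets}
Let $\phi$ be a functional of degree $d\ge2$ that is adapted to $Y$. Then there exist $y,h,h'\in W$ such that in $\cA_\phi$,
\[
y\ne0,\qquad hh'\ne0,\qquad y^2=yh=yh'=0.
\]
\end{lemma}

\begin{proof}
All products below are taken in $\cA\coloneqq\cA_\phi$. The space $\cA_2$ is nonzero and is spanned by products of two elements of $Y$. So two points of $Y$, necessarily distinct, have nonzero product. By (i) they lie on an irreducible curve in $Y$. Let $C$ be the smooth locus of this curve.

Multiplication $C\times C\to\cA_2$ is a regular map that vanishes on the diagonal but not identically. Let $\kappa\ge1$ be the least order to which one of its coordinates vanishes along the diagonal. Choose a general point of $C$ and a local parameter $z$ there, and expand the inclusion $C\to W$ as $y(z)=\sum_{i\ge0}y_iz^i$. Since $z-z'$ is a local equation of the diagonal and the point is general,
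\[
y(z)y(z')=(z-z')^\kappa Q(z,z'),\qquad Q\in\cA_2[[z,z']],\quad Q(0,0)\ne0.
\]
Comparing coefficients gives $y_iy_{i'}=0$ for $i+i'<\kappa$, and
\[
y_{\kappa-i}\,y_i=(-1)^i\binom\kappa iQ(0,0)\qquad(0\le i\le\kappa).
\]
The case $i=0$ shows that $y_0\ne0$ in $\cA$. The cases $i=0$ and $i=\kappa$ together show that $(-1)^\kappa=1$ in $\kk$. Hence
\[
\sum_{0<i<\kappa}(-1)^i\binom\kappa i=-2\ne0\quad\text{in }\kk.
\]
So $y_{\kappa-i}y_i\ne0$ for some $0<i<\kappa$. Take $y=y_0$, $h=y_i$ and $h'=y_{\kappa-i}$.
\end{proof}

\begin{proposition}\label{p:delannoy}
If $\phi$ is a functional of degree $u+v$ that is adapted to $Y$, then $\dim(\cA_\phi)_u\ge\Del(u,v)$.
\end{proposition}

\begin{proof}
We use induction on $u+v$. If $u=0$ or $v=0$, the claim holds because $\phi\ne0$. Otherwise, write $\cA\coloneqq\cA_\phi$ and take $y,h,h'$ from Lemma~\ref{l:jets}. Put
\[
Z\coloneqq\{f\in\cA_u:yf=0\},\qquad Z'\coloneqq\{f\in Z:h'f=0\}.
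\]
The relations in the lemma give $h\cA_{u-1}\subseteq Z$ and $y\cA_{u-1}\subseteq Z'$. By rank--nullity,
\begin{align*}
\dim\cA_u&=\dim(y\cA_u)+\dim(h'Z)+\dim Z'\\
&\ge\dim(y\cA_u)+\dim(hh'\cA_{u-1})+\dim(y\cA_{u-1}).
\end{align*}
The functionals $y\phi$ and $hh'\phi$ are nonzero, and their apolar algebras are quotients of $\cA$. So they are adapted to $Y$. Their degrees are $u+v-1$ and $u+v-2$. By \eqref{e:shift} and induction, the three terms on the right are at least $\Del(u,v-1)$, $\Del(u-1,v-1)$ and $\Del(u-1,v)$.
\end{proof}

\begin{corollary}\label{c:effective}
Let $g$ be a totally multilinear form of degree $d\ge1$ in $n$ variables over $\kk$, and let $m\coloneqq\dim(\cA_g)_1$. If $n>(d-1)2^m$, then $\rank\Cat_g(u,v)\ge\Del(u,v)$ for all $u+v=d$.
\end{corollary}

\begin{proof}
The set $\{y\in(\cA_g)_1:y^2=0\}$ contains the classes of $x_1,\ldots,x_n$. By (ii) it has at most $2^m$ irreducible components, so some component $Y$ contains the classes of $d$ different variables. Let $W$ be the span of $Y$, and let $\phi$ be the functional induced by $\phi_g$ on $\Sym W$. Since $g$ is totally multilinear, $\phi$ is nonzero on the product of these $d$ variables. So $\phi$ is adapted to $Y$. The pairing defined by $\phi$ is pulled back from the pairing on $\cA_g$, and hence $\dim(\cA_g)_u\ge\dim(\cA_\phi)_u$. Now apply Proposition~\ref{p:delannoy}.
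\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:support}]
Suppose that $\dim(\cA_g)_u<\Del(u,v)$. Then $u,v\ge1$, and (iii) gives
\[
m\coloneqq\dim(\cA_g)_1=\dim(\cA_g)_{d-1}\le\Del(u,v)^{2^d}.
\]
By Corollary~\ref{c:effective}, $n\le(d-1)2^m$. This bounds $n$ in terms of $d$ and proves the first claim.

Let $P_d\coloneqq\sum_{u+v=d}\Del(u,v)$. Then $P_0=1$, $P_1=2$ and $P_d=2P_{d-1}+P_{d-2}$, so these are the Pell numbers $1,2,5,12,29,\ldots$. By induction, $P_d\ge2(1+\sqrt2)^{d-1}$. Lemma~\ref{l:rank}(b) now gives $\bR(g)\ge P_d/2\ge(1+\sqrt2)^{d-1}$.
\end{proof}

\section{Applications}\label{s:apps}

\subsection{Deterministic Black-Box Counting}

Pratt asked whether $\varepsilon$-support rank is a lower bound on the number of queries needed for black-box approximation. For deterministic nonadaptive algorithms that approximate $\ml(f)$, a standard duality argument shows that this holds up to a factor of two. The algorithm may process the answers to its queries in any way.

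\begin{theorem}\label{t:queries}
Let $0<\varepsilon<1$ and let $X\subseteq\C^n$ be finite. Suppose that for every $f\in\cS^n_d$ with nonnegative coefficients, the values of $f$ on $X$ determine a number $z$ with $|z-\ml(f)|\le\varepsilon\ml(f)$. Then $|X|\ge A^\varepsilon(n,d)/2$. In particular, $|X|\ge\Omega(2.5^d\varepsilon^{-2})$ if $d\ge2$, $\varepsilon\le1/2$ and $n\ge d^2\varepsilon^{-2}$.
\end{theorem}

\begin{proof}
For a real form $h$ of degree $d$, let $\nu(h)$ be the sum of the absolute values of its multilinear coefficients. This is a seminorm. Suppose that $h$ vanishes on $X$, and write $h=h^+-h^-$, where $h^+$ and $h^-$ have nonnegative coefficients and disjoint supports. These two forms agree on $X$, so they receive the same estimate $z$. Hence
\[
|\ml(h)|\le\varepsilon\ml(h^+)+\varepsilon\ml(h^-)=\varepsilon\nu(h).
\]
By the Hahn--Banach theorem, there is a real linear functional $\Lambda$ on all real forms of degree $d$ that satisfies $|\Lambda|\le\varepsilon\nu$ and agrees with $\ml$ on the forms vanishing on $X$. So $\ml-\Lambda$ is a linear combination of the real and imaginary parts of the evaluations at points of $X$. It is therefore a complex linear combination of evaluations at these points and their conjugates, and equals $\phi_g$ for some $g$ with $\bR(g)\le2|X|$. Finally, $|\Lambda|\le\varepsilon\nu$ implies that $g$ is multilinear with all $g_S\in[1-\varepsilon,1+\varepsilon]$. The last claim follows from Theorem~\ref{t:main}.
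\end{proof}

\subsection{Randomized Counting over Commutative Algebras}

\begin{definition}
A \emph{commutative linear estimator} of dimension $r$ is a random choice of a commutative $\C$-algebra $\cB$ with $\dim\cB\le r$, elements $y_1,\ldots,y_n\in\cB$, and a linear functional $\tau$ on $\cB$. The choice does not depend on the input. On input $f\in\cS^n_d$ the estimator returns $Z(f)\coloneqq\tau(f(y_1,\ldots,y_n))$.
\end{definition}

Color-coding has this form with $\cB=\C[z_1,\ldots,z_d]/(z_1^2,\ldots,z_d^2)$. So does the approximate counting algorithm of \cite{Pra19}, with $\cB=\C^r$, and extensor-coding \cite{BDH18}, with $\cB$ the even part of an exterior algebra. An average of several trials is again such an estimator, over the product of their algebras. Thus $r$ accounts for both the size of the algebra and the number of trials.

\begin{theorem}\label{t:estimator}
Let $d\ge2$, $0<\varepsilon\le1/2$ and $n\ge d^2\varepsilon^{-2}$. Suppose that a commutative linear estimator satisfies $\E|Z(f)-\ml(f)|^2\le\varepsilon^2\ml(f)^2$ for every monomial $f$ of degree $d$. Then its dimension is $\Omega(2.5^d\varepsilon^{-2}/d)$.
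\end{theorem}

\begin{proof}
Write $Z=\phi_g$, where $g$ is a random form. On each non-multilinear monomial, $Z$ vanishes almost surely. So $g$ is almost surely multilinear, and $\E|g_S-1|^2\le\varepsilon^2$ for every $S$. Some outcome therefore satisfies the hypothesis of Corollary~\ref{c:meansquare}. Apply Lemma~\ref{l:rank}(a) to this outcome.
\end{proof}

\subsection{Small Degrees and Hypersurfaces}

Two routes to better upper bounds were proposed in \cite{Pra19}. The first is that $A^+(33700,4)\le10$ would imply $A^+(n,d)\le O(3.9999^d\log n)$. This hypothesis is false.

\begin{corollary}
If $n>24576$, then $A(n,4)\ge15$.
\end{corollary}

\begin{proof}
Suppose that $g$ is a totally multilinear quartic with $\bR(g)\le14$. By Lemma~\ref{l:rank}(b), $\bD(g)\le28$. Let $m\coloneqq\dim(\cA_g)_1=\dim(\cA_g)_3$. Then $2+2m\le28$, so $3\cdot2^m\le3\cdot2^{13}=24576<n$. Corollary~\ref{c:effective} gives $\bD(g)\ge P_4=29$, a contradiction.
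\end{proof}

The second route is to find, for a constant $c$, infinitely many points such that $e_{d+c,d}$ vanishes on the span of any $d-1$ of them but not on the span of any $d$. The next result shows that this requires $c\ge d-1$.

\begin{corollary}
Let $f\in\cS^m_d$, where $d\ge2$. Suppose that there are infinitely many points $v_1,v_2,\ldots\in\C^m$ such that $f$ vanishes identically on the span of any $d-1$ of them, and on the span of no $d$ of them. Then $m\ge2d-1$ and $\bR(f)\ge(1+\sqrt2)^{d-1}$.
\end{corollary}

\begin{proof}
Let $g\coloneqq f(x_1v_1+\cdots+x_nv_n)$. The first condition says that no monomial of $g$ involves fewer than $d$ variables, and the second then says that $g$ is totally multilinear. Also $\rank\Cat_g(1,d-1)\le m$ and $\bR(g)\le\bR(f)$. Take $n$ large and apply Theorem~\ref{t:support}, noting that $\Del(1,d-1)=2d-1$.
\end{proof}

The bound on $m$ is attained by the $d\times d$ Hankel determinant \cite{Pra19}.

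\section{Open Problems}\label{s:open}

\begin{question}
Are $A(n,d)$ and $A^+(n,d)$ exponentially larger than $2^d$ already when $n$ is polynomial in $d$? By Theorem~\ref{t:main}, if $n\ge d^2$, then in a totally multilinear form with positive coefficients and rank $2^{d+o(d)}$, two coefficients must differ by a factor of at least $1.25^{d-o(d)}$.
\end{question}

\begin{question}
What is the best base in Theorem~\ref{t:tradeoff}? We do not expect it to be $2.5$. It is at most $4$, as the form $\det\big(\sum_{v\in\{\pm1\}^d}x_v\,vv^T\big)$ shows. For this form $\bD\le4^d$ \cite{BP20}, and $G$ is the squared determinant of a random sign matrix, so that $\sigma^2\le\poly(d)\,\mu^2$ \cite{BDH18}.
\end{question}

\begin{question}
In characteristic zero, can $\Del(u,v)$ in Theorem~\ref{t:support} be replaced by $\binom{2v+u}u$ when $u\le v$? This would match the upper bound given by the Hankel determinant \cite{Pra19}. The two numbers agree for $u\le1$. For $u=v=2$ they are $13$ and $15$.
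\end{question}

\end{document}
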